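# Quasimorphisms, sutured hierarchies, and veering branched surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Landry and Tsang proved that an atoroidal sutured manifold with a depth one foliation contains a veering branched surface. For manifolds without toral sutures we remove the restriction on depth. It is enough that some quasimorphism grow linearly along the trajectories of some vector field; in depth one, a homomorphism does this. We deduce the gluing step conjectured by Landry and Tsang: veering branched surfaces can be built all the way up a sutured hierarchy unless two closed orbits become oppositely oriented and parallel. Our hypothesis does not follow from tautness, and deciding whether it holds is NP-hard.

## 1. Introduction

### 1.1. Context

Gabai's finite depth foliations [Gab] are assembled by reversing a sutured hierarchy
$$Q_0\rightsquigarrow Q_1\rightsquigarrow\cdots\rightsquigarrow Q_{n+1}$$
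that ends in a product. Gabai and Mosher outlined a parallel construction of pseudo-Anosov flows, only part of which was written [Mos]. Landry and Tsang [LT] proposed to carry it out with veering branched surfaces, in order to obtain flows without perfect fits.

Their main theorem is the first step. An atoroidal sutured manifold with a depth one foliation contains an unstable veering branched surface, which carries the unstable Handel–Miller lamination. The proof uses the endperiodic monodromy of the foliation, so it does not apply in higher depth.

They also identify an obstruction to the later steps: two closed orbits in $Q_{i+1}$ may become homotopic to each other's inverses in $Q_i$. They call the absence of such pairs **NOOPO** (no oppositely oriented parallel orbits), and conjecture that there is no other obstruction [LT, §§1.3, 11]. Their sequel was recently reported to be in preparation [LaTa], and we know of no proof of the conjecture.

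Our approach depends on recent work on closed manifolds.

- Frankel and Landry [FL] straighten quasigeodesic flows to pseudo-Anosov flows. They suggest that this could replace the Gabai–Mosher construction, and we follow that suggestion.
- Landry, Minsky and Taylor [LMT3] determine which surfaces are transverse to a flow without perfect fits. The idea of studying a sutured manifold inside a twisted double also appears in their work [LMT2].
- Calegari and Loukidou [CL] relate flows without perfect fits to uniform quasimorphisms. We do not use their theorem, but it motivates our hypothesis.

### 1.2. Summary of results

A sutured manifold is **admissible** if it is connected and taut, its sutures are annuli, and its fundamental group is infinite and contains no $\mathbb Z^2$. Closed hyperbolic manifolds are admissible. So are all pieces, other than balls, of their taut hierarchies along incompressible surfaces.

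A vector field is **quasi-circular** if a quasimorphism grows linearly along its trajectories (Definition 2.1). Fields transverse to depth one foliations are examples. A free homotopy class is **essential** if some positive power has nonzero Fuller index (§2.2).

**Theorem 5.1.** *Let $X$ be a quasi-circular vector field on an admissible sutured manifold $Q$. Then $Q$ contains an unstable veering branched surface $(B,V)$ without index zero tori. The field $V$ is quasi-circular. Up to homotopy and positive powers, its closed orbits are exactly the essential classes of $X$.*

For closed $Q$ the existence statement follows quickly from [FL]. The main work is the case with boundary. Since the conclusion reproduces the hypothesis, the theorem can be iterated.

**Theorem 5.2.** *Let $Q$ be admissible, and let $Q\rightsquigarrow Q'$ be a taut decomposition along an incompressible surface $S$. Let $X'$ be a vector field on $Q'$ that is quasi-circular on each component. The following are equivalent.*

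1. *No essential class of $X'$ is homotopic in $Q$ to the inverse of an essential class of $X'$.*
2. *$Q$ contains an unstable veering branched surface $(B,V)$ without index zero tori, with $V$ quasi-circular, whose closed orbits pair nonnegatively with $S$. Those pairing to zero are, up to homotopy and positive powers, exactly the essential classes of $X'$.*

This is the conjectured gluing step for manifolds without toral sutures. The depth one branched surface of [LT] is a valid input, because its vector field is transverse to the foliation. Each output is a valid input for the next step (Corollary 5.3).

One might hope that a good choice of hierarchy always avoids the obstruction. This is false.

**Theorem 6.1.** *From a 3-CNF formula $\Theta$ with connected incidence graph one can build, in polynomial time, an admissible sutured manifold $Q_\Theta$ that admits a quasi-circular vector field if and only if $\Theta$ is satisfiable.*

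Unlike [LT], we exclude toral sutures. We also do not reprove their identification of the carried lamination in depth one.

### 1.3. Outline of paper

Section 2 introduces quasi-circular fields and their Fuller indices. Section 3 embeds $Q$ in a closed manifold with a pseudo-Anosov flow. Section 4 extracts a sutured branched surface from the veering triangulation of that flow. Section 5 proves existence and gluing, Section 6 gives the examples, and Section 7 lists open questions.

**Notational conventions.** Tildes denote lifts to universal covers. The constants $C$ and $\epsilon>0$ may change from line to line. Paths and cycles in directed graphs are directed. A **plane** is a lift of a component of the surface under discussion.

## 2. Quasi-circular vector fields

### 2.1. Quasi-cocycles

Let $Q$ be admissible. By hyperbolization we regard $\widetilde Q$ as a convex subset of $\mathbb H^3$. By tameness and the covering theorem [Can], a finitely generated subgroup of $\pi_1Q$ is quasiconvex unless $Q$ is closed and the subgroup is a virtual fiber group.

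A **vector field** on $Q$ will be continuous and nowhere zero, with unique forward trajectories $t\mapsto x\cdot t$. It points inward along $R_-$ and outward along $R_+$. It is tangent to the sutures, where its trajectories run from $R_-$ to $R_+$. A trajectory is **complete** if it is defined on all of $\mathbb R$.

**Definition 2.1.** A **quasi-cocycle** is a $\pi_1Q$-invariant, antisymmetric, locally bounded function $q\colon\widetilde Q\times\widetilde Q\to\mathbb R$ such that, for some $D$,
$$|q(x,z)-q(x,y)-q(y,z)|\le D .$$
It is **positive** on a family of trajectory segments if $q(x,x\cdot t)\ge\epsilon t-C$ on all their lifts. A vector field is **quasi-circular** if some quasi-cocycle is positive on all of its segments.

A quasi-cocycle satisfies $|q(x,y)|\le Cd(x,y)+C$. The limit $\bar q(g)=\lim q(x,g^nx)/n$ is a homogeneous quasimorphism, and $|q(x,gx)-\bar q(g)|\le D$ for all $x$. If $q$ is positive for a field, then $\bar q>0$ on its closed orbits.

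A field positively transverse to a depth one foliation is quasi-circular. Apart from bounded initial and final times, its segments stay in a compact subset of $Q-R_\pm$, where the fibration over $S^1$ increases at a definite rate. We may take $q$ to be a cocycle representing the class of the foliation.

**Lemma 2.2.** *Suppose $q$ is positive on the segments of $X$ contained in a compact set $Z$. Then for every field sufficiently $C^0$-close to $X$, it is positive on the segments contained in a sufficiently small neighborhood of $Z$.*

*Proof.* Moving the arguments of $q$ by distance at most $1$ changes its value by at most some $K$. Choose $T$ so that $q\ge K+D+1$ on segments of duration $T$ in $Z$. By Arzelà–Ascoli, the nearby segments of duration $T$ are close to these, so $q\ge D+1$ on them. Now subdivide longer segments. ∎

Two lifted complete trajectories are **antiparallel** if they have the same endpoints at infinity in opposite order.

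**Lemma 2.3.** *Let $X$ be positively transverse to a properly embedded surface $S$, possibly empty. Suppose the lifts of the complete trajectories missing $S$ are uniform quasigeodesics, no two of them antiparallel. Then $X$ is quasi-circular.*

*Conversely, the lifted trajectories of a quasi-circular field are uniform quasigeodesics, and no two are antiparallel.*

*Proof.* Straighten the lifted complete trajectories missing $S$ to oriented geodesics. Let $A\subset T^1\mathbb H^3$ be the set of their tangent vectors. It is invariant and cocompact. It is closed, by Arzelà–Ascoli and transversality to $S$. By hypothesis $A\cap(-A)=\varnothing$.

Choose a smooth invariant function $u$ on $T^1\mathbb H^3$ with cocompact support, such that $u(-v)=-u(v)$ and $u=1$ near $A$. In the manner of Barge and Ghys [BG], put
$$q_0(x,y)=\int_{[x,y]}u .$$
The sides of a geodesic triangle approach one another exponentially, in opposite directions, away from its center. So $q_0$ is a quasi-cocycle.

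Suppose $x$ precedes $y$ on one of the given trajectories. The tangent vectors of $[x,y]$ are then near $A$, except within a bounded distance of its ends. Thus $q_0$ is positive on these trajectories.

Now consider any segment missing $S$. By compactness, a subsegment of fixed duration far from both ends is close to part of a complete trajectory missing $S$. The argument of Lemma 2.2 shows that $q_0$ is positive on all segments missing $S$.

A segment of duration $t$ crossing $S$ exactly $k$ times therefore has $q_0\ge\epsilon t-(k+1)C$. Let $q_S$ be algebraic intersection with $\widetilde S$. Then $q_0+Cq_S$ is positive on all segments.

For the converse, $\epsilon t-C\le q(x,x\cdot t)\le Cd(x,x\cdot t)+C$ gives the quasigeodesic property. Antiparallel trajectories would contain arbitrarily long segments whose endpoints are exchanged up to bounded error. This contradicts antisymmetry. ∎

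### 2.2. The Fuller index

We use the following form of Fuller's index [Ful]. Let $X$ be quasi-circular and let $1\ne g\in\pi_1Q$. Consider
$$(x,t)\longmapsto \exp_x^{-1}\big(g^{-1}(x\cdot t)\big).$$
This is a section of an oriented rank three bundle over an open subset of $(\operatorname{int}\widetilde Q/\langle g\rangle)\times(0,\infty)$. Its zeros are the closed orbits representing $g$.

The zero set is compact. At a zero, $\epsilon t-C\le\bar q(g)+D$, so $t$ is bounded above. Then $d(x,gx)$ is bounded, so $x$ is near the axis of $g$. The translation length of $g$ bounds $t$ below. Finally, closed orbits miss $\partial Q$.

The zero set therefore carries a class
$$I_X(g)\in H_1(\widetilde Q/\langle g\rangle;\mathbb Z)=\mathbb Z .$$
This class depends only on the semiflow near the zero set. When the orbits are isolated, it is the sum of the fixed point indices of their return maps. In particular, a saddle orbit with $k$ unstable prongs contributes $1-k$ for all sufficiently divisible iterates.

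We call $g$ **essential** if $I_X(g^n)\ne0$ for some $n\ge1$. In that case $g^n$ is represented by a closed orbit.

**Lemma 2.4.** *Suppose $Q$ has no sutures and the same $q$ is positive for $X_0$ and $X_1$. Then $I_{X_0}=I_{X_1}$.*

*Proof.* For $s\in[0,1]$, follow $X_0$ for time $(1-s)t$ and then $X_1$ for time $st$. This gives a homotopy of sections. Along these broken trajectories we still have $q\ge\epsilon t-C$. A closed broken trajectory cannot touch $R_\pm$. So the argument above shows that the zero set of the whole homotopy is compact. ∎

The definition and the lemma use only continuity of the semiflows.

## 3. Closing up

### 3.1. Review: pseudo-Anosov flows

Let $M$ be a closed oriented hyperbolic 3-manifold.

**Theorem 3.1** [FL, Main Theorem]. *Let $\Phi$ be a quasigeodesic flow on $M$. There are a quasigeodesic pseudo-Anosov flow $\psi$, a closed $\Phi$-invariant set $M_L$, and a surjection $M_L\to M$ homotopic to the inclusion that takes oriented orbits of $\Phi$ monotonically to oriented orbits of $\psi$.*

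Up to orbit equivalence we may take $\psi$ to be a smooth pseudo-Anosov flow [AT, §5]. It is uniformly quasigeodesic [Cal, Lemma 3.10].

By [Fen, Theorem B], a pseudo-Anosov flow has no perfect fits exactly when no closed orbit is homotopic to the inverse of a closed orbit, multiple covers included. In that case each nontrivial deck transformation preserves at most one lifted orbit. Such a flow has an Agol–Guéritaud veering triangulation of the complement of its singular orbits [LMT1].

A **dynamic blowup** $\psi^\sharp$ replaces some singular orbits by invariant complexes of annuli. It is semiconjugate to $\psi$ by a map homotopic to the identity. The closed orbits in these complexes are the boundary circles of the annuli. Each is a saddle with at least two unstable prongs.

**Theorem 3.2** [LMT3, Theorems A and E]. *Suppose $\psi$ has no perfect fits. Let $S$ be a norm-minimizing surface, with no nullhomologous union of components, that pairs nonnegatively with the closed orbits. Then after isotopy $S$ is positively transverse to a dynamic blowup of $\psi$.*

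*If $S$ is positively transverse to $\psi$ itself, then after isotopy it is carried by the 2-skeleton of the veering triangulation outside neighborhoods of the singular orbits, and meets these neighborhoods in meridian disks.*

We take the blowup to be minimal. Then every blown annulus meets $S$ in a nonempty union of circles [LMT2, §2.2].

### 3.2. Removing the sutures

Let $X$ be a quasi-circular field on an admissible $Q$. Choose a connected surface $\Sigma$ of genus two with one boundary circle for each suture. Attach $\Sigma\times I$ along the sutures to form $\overline Q$, and extend $X$ by the product field. If there are no sutures, put $\overline Q=Q$.

**Lemma 3.3.** *The manifold $\overline Q$ is admissible and the extended field is quasi-circular. Its Fuller index restricts to $I_X$ on $\pi_1Q$.*

*Proof.* Gluing along product annuli preserves tautness [Gab, §3]. The boundary subgroups of $\pi_1\Sigma$ form a malnormal family. So a nontrivial element fixes at most one $Q$-vertex of the Bass–Serre tree. It follows that $\pi_1Q$ is malnormal and that $\pi_1\overline Q$ contains no $\mathbb Z^2$.

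Since $\pi_1Q$ is also quasiconvex, distinct lifts of $Q$ have disjoint limit sets. Every complete trajectory lies in $Q$, so Lemma 2.3 applies. Each nontrivial $g\in\pi_1Q$ preserves only one lift of $Q$, which gives the statement about indices. ∎

By Lemmas 2.2 and 2.4 we may replace the extended field by a smooth one, $\overline X$, without changing its indices.

### 3.3. A twisted double

Assume that $\partial\overline Q\ne\varnothing$ and that $\overline Q$ is not a product. Its boundary components are incompressible and have genus at least two. The vector field gives $\chi(R_+)=\chi(R_-)$, so both surfaces are nonempty. In particular $\overline Q$ is not an $I$-bundle.

Give each boundary component $F$ a hyperbolic metric. Let $A_F\subset T^1F$ consist of the oriented geodesics whose lifts have the same ordered endpoints as a complete trajectory of $\overline X$. This set is closed and invariant under the geodesic flow, and $A_F\cap(-A_F)=\varnothing$. Call a nontrivial element of $\pi_1F$ **annular** if it preserves two boundary planes of the universal cover of $\overline Q$.

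**Lemma 3.4.** *Some simple closed geodesic $c\subset F$ crosses every geodesic of $A_F$ and the geodesic representative of every annular element.*

*Proof.* By the theory of the characteristic submanifold [Joh], the annular elements are carried by a proper essential subsurface of $F$. So there is a simple closed geodesic $c_0$ that none of them crosses.

Choose a minimal, filling, nonorientable geodesic lamination $\mu$. Let $c_n$ be simple closed geodesics converging to $\mu$ in the Hausdorff topology. A geodesic that does not cross $\mu$ is a leaf or is asymptotic to one, so it accumulates on all of $\mu$.

Such a geodesic crosses $c_0$. It also cannot lie in $A_F$. Otherwise $A_F$ would contain exactly one orientation of each leaf of $\mu$, and being closed it would orient $\mu$. By compactness, $c=c_n$ works for large $n$. ∎

Let $W$ be the compactified mapping torus of $(x,y)\mapsto(-2x,-y/2)$ on $\{|xy|\le1\}$. This is a solid torus with two sutures, each winding twice along the core. The core is its only complete trajectory, and is a saddle with two unstable prongs. Glue along the sutures to form the **buffer**
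$$Y_F=W\cup\big((F-\operatorname{int}N(c))\times I\big).$$
As in Lemma 3.3, it is admissible and its vector field is quasi-circular. Both $R_+(Y_F)$ and $R_-(Y_F)$ are copies of $F$, and $c$ is homotopic to twice the core.

We will use the following property of the buffer.

> (†) A geodesic in a boundary plane of $\widetilde Y_F$ that stays within bounded distance of another boundary plane does not cross a lift of $c$.

Indeed, a geodesic crossing a lift of $c$ has its ends beyond two consecutive sutures of a lift of $W$. That lift has four sutures, so only one boundary plane meets both.

Take $\overline Q$ and its mirror image, the latter with the field $-\overline X$. For each $F$, insert $Y_F$ between the two copies of $F$ so that the flow directions match. This gives a closed oriented manifold $M$ and a smooth flow $\Phi$, positively transverse to the union $S$ of the gluing surfaces. The components of $M$ cut along $S$ will be called **pieces**.

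**Lemma 3.5.** *The manifold $M$ is hyperbolic and $\Phi$ is quasi-circular. Suppose a complete trajectory in a lifted piece $P$ stays within bounded distance of a different lifted piece $P'$. Then $P'$ is adjacent to $P$, and contains no complete trajectory with the same unordered pair of endpoints.*

*Proof.* A subgroup $\mathbb Z^2$ cannot fix a vertex of the tree dual to $\widetilde S$. It would therefore contain a nontrivial element fixing a line. That element is annular in a copy of $\overline Q$, so it crosses $c$. It also preserves two planes of the next buffer, contrary to (†). Hence the Haken manifold $M$ is hyperbolic. No piece is an $I$-bundle, so all pieces have quasiconvex fundamental groups.

The given trajectory stays near every plane separating $P$ from $P'$. There are two cases.

If $P$ covers $\overline Q$ or its mirror, the trajectory determines a geodesic of $\pm A_F$, which crosses $c$. By (†), $P'$ is the adjacent buffer. The complete trajectories of that buffer near the common plane are parallel to lifts of $c$, so they have different endpoints.

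If $P$ is a buffer, the trajectory is parallel to a lift of $c$. Since $c$ does not cross itself, it does not lie in $\pm A_F$, and no power of it is annular. This gives both assertions.

Thus antiparallel trajectories missing $\widetilde S$ would lie in a single lifted piece, where there are none. Lemma 2.3 shows that $\Phi$ is quasi-circular. ∎

If $Q$ is closed, we simply put $M=Q$ and $S=\varnothing$, and let $\Phi$ be the flow of $\overline X$. In either case, fix a quasi-cocycle $q$ on $\widetilde M$ that is positive for $\Phi$.

**Proposition 3.6.** *There is a pseudo-Anosov flow $\psi$ on $M$ without perfect fits that is positively transverse to $S$, and for which $q$ is positive.*

*Proof.* Let $\psi$ be given by Theorem 3.1. Each of its lifted orbits stays uniformly close to an orbit of $\Phi$ with the same direction. Hence $q$ is positive for $\psi$, and its closed orbits pair nonnegatively with $S$. Since $\bar q>0$ on closed orbits, $\psi$ has no perfect fits.

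The surface $S$ is norm-minimizing because its pieces are taut [Gab, Thu]. The Euler class of $\Phi$ is negative on each component of $S$, so no union of components is nullhomologous. By Theorem 3.2, after an isotopy $S$ is transverse to a minimal blowup $\psi^\sharp$. The quasi-cocycle $q$ is positive for $\psi^\sharp$ as well.

Suppose there is a blown annulus. It meets $S$ in circles, so the two boundary orbits of one of its lifts miss $\widetilde S$ and lie in different lifted pieces $P_1,P_2$. Choose $g$ translating both orbits forward and preserving all prongs in their lifted blowup complex.

Every $g$-invariant orbit belongs to this complex and has negative index. So $I_{\psi^\sharp}(g)<0$ in each $P_i$. By Lemma 2.4, applied to each piece, $\Phi$ has a $g$-invariant orbit in both $P_1$ and $P_2$. This contradicts Lemma 3.5, so no blowup is needed. ∎

## 4. Veering branched surfaces

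### 4.1. Review: definitions

We recall the definitions of [LT, §6]. The **index** of a surface with cusps is its Euler characteristic minus half the number of cusps. A vector field is **circular** if some map to $S^1$ is monotone along its trajectories. On an annulus, this determines a **dynamic orientation** of the core.

In an **unstable dynamic branched surface** $(B,V)$, the field $V$ is tangent to $B$ and smooth on its sectors. Along the branch locus it points in the **maw** direction, from the two-sheeted side to the one-sheeted side. The faces of a complementary region on $B$ are its **u-faces**, and those on $R_+$ are its **p-faces**.

In the absence of toral sutures, $(B,V)$ is **very full** if each complementary region is of one of the following kinds.

- A **cusped torus**: a mapping torus of a disk with $n\ge2$ cusps, on which $V$ is circular. Its index is $1-n/2$.
- A **cusped product** $R\times I$, where $R\times0$ is a component of $R_-$ of nonpositive index and $\partial R\times I$ consists of sutures. The top $R\times1$ consists of p-faces of nonpositive index and u-faces on which $V$ is circular. Every trajectory accumulates on a u-face or ends on a p-face or a cusp. A further condition on cusp circles will be vacuous for us.

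Orient each smooth component of the branch locus, allowing sources but no sinks. A very full $(B,V)$ is **veering** if the following hold.

- **(V1)** At a triple point, each branch curve crosses the other in its maw direction.
- **(V2)** The track $\beta=B\cap R_+$ has no large branch and is efficient. That is, its complementary regions have nonpositive index, none is a cusped bigon, and it carries no annulus or half Reeb annulus.
- **(V3)** Each branch loop is oriented by the dynamic orientation of the two faces meeting at its cusp.
- **(V4)** No annulus or Möbius band sector has its entire boundary cooriented inward.
- **(V5)** $B$ carries no torus or Klein bottle.

Let $B^u\subset M$ be the unstable branched surface dual to the veering triangulation of $\psi$. We use the following standard facts; see [LMT1, §§2–6], [FSS] and [Tsa].

**(B1)** The branch locus is a directed graph $\Gamma$ made of smooth directed loops, and (V1) and (V5) hold. The complementary regions, called **tubes**, surround the singular orbits and have at least three cusps per meridian. Every cycle of $\Gamma$ has a positive power homotopic to a closed orbit of $\psi$.

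**(B2)** Each sector is a disk with two **sides**, which are paths from its bottom vertex to its top vertex. Each side has a corner after its first edge. The maw points inward along these first edges and outward along all the others.

At a vertex $v$ there are incoming edges $e_1,e_2$ and outgoing edges $f_1,f_2$, with each $e_if_i$ smooth. The six sector germs at $v$ can be named as follows, where $\{i,j\}=\{1,2\}$.

| Edge | Behind (two-sheeted side) | In front (one-sheeted side) |
|---|---|---|
| $e_i$ | $\rho,\ b_i$ | $a_i$ |
| $f_i$ | $b_i,\ a_j$ | $\sigma$ |

The vertex $v$ is the top of $\rho$ and the bottom of $\sigma$. The three smooth sheets through $v$ are $\rho\cup a_1\cup a_2\cup\sigma$ and the two sheets $b_i\cup a_i\cup\sigma$.

**(B3)** Vertices of $\widetilde\Gamma$ correspond to maximal rectangles in the orbit space. Along an edge, the new rectangle crosses the old one. It is narrower in the unstable direction and longer in the stable direction.

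**(B4)** $B^u$ fully carries the unstable lamination $\mathcal L$ of $\psi$. This lamination is essential and its leaves have cyclic fundamental groups. Suppose a backward ray of $\widetilde\Gamma$ does not eventually follow one branch line. Then the sectors in its future form a **dynamic plane**, which carries a leaf of $\widetilde{\mathcal L}$. Every vertex of the plane is reached from the ray by a path. If the ray is periodic, the leaf can be chosen invariant under a power of its period.

**Lemma 4.1.** *Every path $v_0,\dots,v_n$ in $\widetilde\Gamma$ satisfies $q(v_0,v_n)\ge\epsilon n-C$.*

*Proof.* Choose equivariantly a compact transversal to $\widetilde\psi$ over each maximal rectangle. It lies within bounded distance of the corresponding vertex. By (B3), the rectangles of the path are distinct and have a common interior point. Let the orbit of this point meet their transversals at times $t_0,\dots,t_n$. By local finiteness, each unit interval contains boundedly many $t_i$.

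For $i<j$, the unstable segment through this point in the $j$th rectangle lies inside the one in the $i$th. In their own transversals, these segments have lengths bounded above and below. Unstable expansion therefore gives $t_i\le t_j+C$.

So all $t_i$ lie in $[t_0-C,t_n+C]$, and $t_n-t_0\ge\epsilon n-C$. Now use positivity of $q$ for $\psi$. ∎

### 4.2. Construction of $B$

Say that $S$ is in **dual position** if it is transverse to $B^u$, crosses $\Gamma$ positively, meets each sector in arcs joining its two sides, and meets tubes only in meridian disks. Proposition 3.6 and Theorem 3.2 provide such a position. The complementary regions of the track $B^u\cap S$ are then disks with at least three cusps.

Suppose the lowest arc of $S$ in a sector joins its two first edges, or the highest arc joins its two last edges. We can then **flip** $S$ across the adjacent vertex, that is, across the dual tetrahedron. This preserves dual position.

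Fix a piece $N$. Starting from any dual position, perform flips that remove vertices from $N$ until none is possible. In this section $R_\pm$ refers to $N$.

A **segment** is a component of the intersection of $N$ with an edge of $\Gamma$. It is **live** if it begins at a vertex, and **dead** if it begins on $R_-$. A **patch** is a component of the intersection of $N$ with a sector. It is **live** if it contains the bottom vertex of the sector. Otherwise it meets $R_-$ and is **dead**. Since no further flip is possible, we have:

- **(M1)** At each vertex in $N$, at least one incoming segment is live.
- **(M2)** No large branch of $B^u\cap R_+$ lies on a live patch.

Define $B$ to be the union of the live patches. Let $\Gamma_N$ be the graph of edges of $\Gamma$ contained in $N$.

**Lemma 4.2.** *After rounding corners, $B$ is a branched surface. The orientation of $\Gamma$ orients its branch locus without sinks, and (V1) holds. Each branch loop of $B$ is a cusp curve of a tube disjoint from $S$.*

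*Proof.* All patches adjacent to a dead segment are dead. The patch in front of a live segment is live. We claim that at least one patch behind a live segment is live too.

Call a live segment bad if this fails. Suppose a bad segment is $f_1$ at its initial vertex, in the notation of (B2). Then $b_1$ and $a_2$ are dead. So $e_2$ is dead, and hence so is $\rho$. By (M1), $e_1$ is live. It is therefore bad.

Continuing backward, the whole branch loop through $f_1$ misses $S$. Its tube then misses $S$, because a meridian disk would cross the loop. The sectors behind the loop lie on that tube, so they miss $S$ and are live. This contradiction proves the claim.

Consequently, near a vertex $B$ is the union of those sheets whose member $\rho$, $b_1$ or $b_2$ is live. There are four possibilities.

- Three sheets give a triple point of $B^u$.
- The sheets of $\rho$ and $b_i$ give the branch arc $e_if_i$.
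- The sheets of $b_1$ and $b_2$ give the branch arc $f_1\cup f_2$. It has a corner, which we round to a source.
- One sheet gives no branching.

There are no sinks, so a branch loop contains no source. It is thus a branch loop of $B^u$ missing $S$. ∎

**Lemma 4.3.** *Each complementary region of $B$ in $N$ is either a whole tube or a product $R\times I$. In the second case $R\times0$ is a component of $R_-$, and $R\times1$ is the union of the u- and p-faces. Every p-face has negative index, and (V2) holds.*

*Proof.* Consider the cell structure given by the track $B^u\cap R_-$.

Above each switch lies one dead segment. Above each branch lies one dead patch. It is a disk bounded by the branch, two dead segments, and an arc in $B\cup R_+$. This last arc is nondegenerate by (M1).

Above each complementary disk $\Delta$ lies a ball cut from a tube. Its boundary consists of $\Delta$, the annulus of dead patches over $\partial\Delta$, and a disk lying on $B\cup R_+$.

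Each of these cells is a product over its base cell. Choosing the product structures in order of dimension assembles them into $R_-\times I$. Together with the whole tubes, these cells exhaust the complement of $B$.

Each p-face is a union of complementary disks of $B^u\cap R_+$. Its index is negative by additivity. Hence $\beta$ bounds no annulus or cusped bigon. There are no half Reeb annuli, since $\beta$ has no endpoints.

Finally, a large branch of $\beta$ is a train path in $B^u\cap R_+$ with the maw pointing inward at both ends. It would contain a large branch of that track, contrary to (M2). ∎

### 4.3. The vector field

**Lemma 4.4.** *There is a vector field $V$ on $N$ making $B$ an unstable dynamic branched surface, with the following properties.*

1. *In a product region, every trajectory off the u-faces comes from $R_-$. It exits the region or accumulates on a u-face.*
2. *The quasi-cocycle $q$ is positive for $V$.*
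3. *Each lifted complete trajectory stays within bounded distance of a bi-infinite path in $\widetilde\Gamma_N$ with the same direction. Each closed orbit has a positive power homotopic in $N$ to a cycle of $\Gamma_N$.*

*Proof.* Along live segments, let $V$ point in the maw direction of $B^u$. At vertices let it point into $\sigma$, and along $\beta$ out of $N$. Locally we take it to be the lift of one smooth planar field to all sheets.

On the boundary of a live patch, $V$ points inward along one arc and outward along the complementary arc. These arcs meet at convex corners. So $V$ extends over the patch without zeros. By Poincaré–Bendixson, trajectories cross the patch in bounded time.

On each complementary region, Lemma 4.3 lets us choose a function $r$ with values in $[0,1]$ as follows. It vanishes exactly on the u- and p-faces, near which it is a product of their defining functions. It equals $1$ exactly on $R_-$ or on the core of the tube. It has no critical point with $0<r<1$.

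Extend $V$, smoothly where $r>0$, so that it strictly decreases $r$ where $0<r<1$. Require it to point inward along $R_-$ and outward along $R_+$, and to follow each core in the direction with $\bar q>0$.

These conditions are convex, so it suffices to meet them locally. Near a u-face, add a contracting normal component. Near a cusp modeled on $\{|z|\le w(y)\}$, extend $V$ so as to preserve $z/w(y)$. Then $w^2-z^2$ decreases, because $V$ points out through the cusp. Monotonicity of $r$ prevents trajectories from leaving $B$, and it proves (1).

Suppose a trajectory in $B$ leaves a patch through a segment. The initial vertex of that segment is the bottom of the next patch. It is reached from the bottom of the current patch by a path of positive, bounded length. So trajectories in $B$ follow paths in $\Gamma_N$, and $q$ is positive on them by Lemma 4.1.

It is also positive on the cores. By Lemma 2.2, it is positive near $B$ and near the cores. Since $r$ is monotone, every trajectory segment consists of a part near a core, a part near $B$, and parts of bounded total duration. This proves (2).

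By (1), a complete trajectory not contained in $B$ starts in a tube. It runs parallel to the branch loops of that tube, in their direction by (2), until it enters $B$ through one of them, if it ever does. A closed orbit lies in $B$ or is a core. This proves (3). ∎

**Proposition 4.5.** *The pair $(B,V)$ is a veering branched surface in $N$ without index zero tori.*

*Proof.* The field $V$ points outward along the boundary of each u-face, so the face has Euler characteristic zero. Condition (V5) is inherited from $B^u$, so the face is an annulus. It contains a closed orbit by Poincaré–Bendixson.

Let $U$ be a u-face or a whole tube, and let $g$ be the generator of $\pi_1U$ with $\bar q(g)>0$. Choose a continuous $h\colon\widetilde U\to\mathbb R$ with $h(gx)=h(x)+\bar q(g)$. On $\widetilde U$, the difference between $q(x,y)$ and $h(y)-h(x)$ is bounded. So $h$ gains at least $\epsilon t-C$ in time $t$. Put
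$$h'(x)=\min_t\big(h(x\cdot t)-\epsilon t/2\big),$$
where $t$ runs from $0$ to the exit time from $\widetilde U$. The minimum is attained in bounded time. The function $h'$ is continuous, equivariant and strictly increasing along trajectories. Thus $V$ is circular on $U$, in the direction of $g$.

By Lemmas 4.2–4.4, $B$ is now very full, and its product regions have no cusp circles. Its tubes have negative index. Branch loops have $\bar q>0$ by Lemma 4.1, which gives (V3).

It remains to check (V4). A sector violating it misses $R_+$, so it is tiled by whole sectors of $B^u$. Every vertex of this tiling is the bottom of exactly one tile. Every vertex is the top of at most one tile, and a boundary vertex is the top of none. There would be more bottoms than tops, which is impossible. ∎

### 4.4. Product pieces

The next lemma will let us restore the sutures.

**Lemma 4.6.** *Suppose a nonabelian subgroup $H<\pi_1N$ preserves planes $F_-\subset\widetilde R_-$ and $F_+\subset\widetilde R_+$. Then $H$ preserves a lifted p-face in $F_+$.*

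*Proof.* Let $\mathcal L_N$ be the union of the leaves of $\mathcal L\cap N$ that miss $R_-$. This is a lamination, and it is carried by $B$.

We claim it is fully carried. Take a lifted live patch $\sigma_0$. Inductively choose $\sigma_{i+1}$ to be a live patch among $\rho,b_1,b_2$ at the bottom vertex of $\sigma_i$. The sides of these patches contain a backward ray in $\widetilde N$ that turns at infinitely many corners.

By (B4), its dynamic plane carries a leaf through $\sigma_0$, and every vertex of the plane is reached by a path from $\widetilde N$. Paths cross $\widetilde S$ only positively. So no such vertex lies on the negative side of a plane of $\widetilde R_-$, and the leaf misses $\widetilde R_-$. This proves the claim.

The leaves of $\widetilde{\mathcal L}_N$ separate $\widetilde N$ and have cyclic stabilizers. Each meets $F_+$ in at most one line. To see this, join two lines of $\widetilde{\mathcal L}\cap F_+$ by an arc in $F_+$ without backtracking. Since $S$ meets tubes in meridians, the arc crosses each complementary region of $\widetilde{\mathcal L}$ between different boundary leaves. Such an efficient arc cannot return to a leaf [GO].

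Let $\Omega$ be the complementary region of $\widetilde{\mathcal L}_N$ containing $F_-$. It is $H$-invariant. If it missed $F_+$, the unique boundary leaf separating it from $F_+$ would be $H$-invariant, which is impossible.

Two distinct complementary regions in $F_+$ are separated by a line, and hence by its leaf in $\widetilde N$. Thus $\Omega\cap F_+$ is a single $H$-invariant region.

This region is not a strip, since $H$ is nonabelian. It therefore consists of lifted p-faces with strips attached at their cusps. A strip joining two cusps would run over a large branch of $\beta$. So there is exactly one p-face, and $H$ preserves it. ∎

## 5. Existence and gluing

### 5.1. Existence

We state the theorem with the extra information needed for gluing. Its first and third items give the description of closed orbits in the introduction.

**Theorem 5.1.** *Let $X$ be a quasi-circular vector field on an admissible $Q$. Then $Q$ contains an unstable veering branched surface $(B,V)$ without index zero tori, and a finite directed graph $\Gamma_B\subset B$, such that:*

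1. *$V$ is quasi-circular and $I_V=I_X$.*
2. *Paths in $\widetilde\Gamma_B$ are uniform quasigeodesics. Each lifted complete trajectory has the same ordered endpoints as one of them.*
3. *If $g$ is a closed orbit of $V$ or a cycle of $\Gamma_B$, then $I_V(g^n)<0$ for all sufficiently divisible $n$.*

*Proof.* If $\overline Q$ is a product, then so is $Q$. Take $B=\varnothing$ and the product field. Every quasi-cocycle is positive for that field, so (1) follows from Lemmas 2.4 and 3.3.

Otherwise form $M,S,\Phi,\psi$ and $q$ as in Section 3. Apply Section 4 to $N=\overline Q$, and put $\Gamma_B=\Gamma_N$. We identify pieces and their lifts throughout the isotopies of $S$. Lemmas 2.4, 4.1 and 4.4 give (1) and (2) in $\overline Q$. They also give $I_V=I_\psi$ there.

*The indices are negative.* By Lemma 4.4 it suffices to prove (3) for a cycle $g$ of $\Gamma_N$. Let $\ell\subset\widetilde N$ be its invariant lift. By (B1), a power of $g$ translates a unique orbit of $\widetilde\psi$ forward. Let this orbit have $k\ge2$ unstable prongs. It pairs to zero with $S$, so it lies in a lifted piece $P$. In $P$ we have $I_\psi(g^n)=1-k$ for sufficiently divisible $n$. We must show that $P=\widetilde N$.

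Suppose not. By Lemma 2.4, $\Phi$ has a $g^n$-invariant orbit in $P$. By Lemma 3.5, $P$ is a buffer adjacent to $\widetilde N$. Even iterates of its core have index $-1$, so $k=2$.

Apply Section 4 to this buffer, starting from the present position of $S$. The flips only shrink the buffer. The resulting field has nonzero index at $g^n$, so Lemma 4.4 gives a bi-infinite path $\ell'\subset P$ invariant under a power of $g$.

Since $k=2$, neither $\ell$ nor $\ell'$ is a branch line. Also, only one leaf of $\widetilde{\mathcal L}$ is invariant under a power of $g$. By (B4), the two lines have the same dynamic plane. There are therefore paths from $\ell$ to $\ell'$ and from $\ell'$ to $\ell$. One of them crosses the plane between $P$ and $\widetilde N$ negatively. This contradiction proves (3).

*Restoring the sutures.* Apply Lemma 4.6 to $H=\pi_1\Sigma$. It gives a subsurface $\Sigma'$, isotopic to $\Sigma\times1$, in the interior of a p-face. By Lemma 4.4(1), flowing $\Sigma'$ backward sweeps out a product that reaches $R_-$ and misses $B$.

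Only two boundary planes are $H$-invariant, namely those meeting the $H$-invariant lift of $\Sigma\times I$. So the new product is properly homotopic to $\Sigma\times I$. By the uniqueness of essential $I$-bundles [Joh], the two are isotopic. Removing the new product leaves a copy of $Q$, with $V$ tangent to its sutures.

The product regions become products over the components of $R_-(Q)$. The new p-faces contain essential boundary circles, so they have nonpositive index and are not bigons. The other axioms are unaffected. Restrict $q$ to $\widetilde Q$. By malnormality, as in Lemma 3.3, items (1)–(3) hold in $Q$. ∎

### 5.2. The gluing step

**Theorem 5.2.** *Let $Q$ be admissible, and let $Q\rightsquigarrow Q'$ be a taut decomposition along an incompressible surface $S$. Let $X'$ be quasi-circular on each component of $Q'$. The following are equivalent.*

1. *No essential class of $X'$ is homotopic in $Q$ to the inverse of an essential class of $X'$.*
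2. *$Q$ contains an unstable veering branched surface $(B,V)$ without index zero tori, with $V$ quasi-circular, whose closed orbits pair nonnegatively with $S$. Those pairing to zero are, up to homotopy and positive powers, exactly the essential classes of $X'$.*

*Proof.* If (2) holds, a homogeneous quasimorphism on $\pi_1Q$ is positive on all essential classes of $X'$. This gives (1).

Assume (1). Each component of $Q'$ is admissible or is a product ball. Use Theorem 5.1 to replace $X'$ by the field $V'$ of a veering branched surface $B'$, taking the product field on product components. The essential classes do not change.

Cutting $Q$ along $S$ gives a manifold with corners. It differs from $Q'$ only along the edges where an entrance face meets an exit face, where $Q'$ has sutures. Add wedges of short trajectories along these edges. Then adjust the field in a boundary collar so that the two copies of $S$ match and the sutures of $Q$ are crossed from $R_-$ to $R_+$. We obtain a field $X$ on $Q$, positively transverse to $S$. Its complete trajectories missing $S$ are those of $V'$.

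The nonproduct components of $Q'$ have quasiconvex fundamental groups in $\pi_1Q$. So these trajectories lift to uniform quasigeodesics in $\widetilde Q$.

Suppose two of them are antiparallel. By Theorem 5.1(2), there are antiparallel paths $(v_i)$ and $(w_j)$ in the preimage of $\Gamma_{B'}$. Choose $j(i)$ so that $d(v_i,w_{j(i)})$ is bounded. Then $j(i)\to-\infty$ as $i\to\infty$.

The pairs $(v_i,w_{j(i)})$ lie in finitely many $\pi_1Q$-orbits. Hence there are $i<i'$ with $j(i')<j(i)$, and an element $g$, such that
$$gv_i=v_{i'},\qquad gw_{j(i)}=w_{j(i')}.$$
Thus both $g$ and $g^{-1}$ are represented by cycles of $\Gamma_{B'}$. These cycles are essential by Theorem 5.1(3), contrary to (1).

By Lemma 2.3, $X$ is quasi-circular. Apply Theorem 5.1 to obtain $(B,V)$. Its closed orbits are essential for $X$, so they pair nonnegatively with $S$.

If $g$ pairs to zero with $S$, then every closed orbit of $X$ representing $g^n$ misses $S$. Therefore
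$$I_X(g^n)=\sum_P I_{V'}(g^n;P),$$
summed over the $g^n$-invariant lifted components $P$ of $Q'$. Only finitely many $P$ contribute as $n$ varies, because the orbits stay uniformly near the axis of $g$.

For sufficiently divisible $n$, all terms are nonpositive by Theorem 5.1(3). The sum is then negative exactly when a power of $g$ is essential for $V'$. This proves (2). ∎

**Corollary 5.3.** *Let $Q_0\rightsquigarrow\cdots\rightsquigarrow Q_{n+1}$ be a taut hierarchy along incompressible surfaces, with $Q_0$ admissible. Start with the empty branched surface in $Q_{n+1}$. As long as NOOPO holds at each gluing, one obtains a veering branched surface without index zero tori in each $Q_i$. Its closed orbits include those of the preceding stage, up to homotopy and positive powers.*

*If the construction reaches $Q_0$ and $Q_0$ is closed, then $Q_0$ has a pseudo-Anosov flow without perfect fits that is almost transverse to the first decomposing surface.*

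*Proof.* Apply Theorem 5.2 successively, one component at a time. For the last assertion, apply Theorem 3.1 to a smooth approximation of the final glued field. The first two paragraphs of the proof of Proposition 3.6 then apply. ∎

## 6. Examples

### 6.1. The blocks

Let
$$T=\mathbb R^2/\{(m,n)\in\mathbb Z^2: m+n\equiv0 \bmod 3\}.$$
The horizontal and vertical lines of the integer grid project to two curves $\alpha_-$ and $\alpha_+$. They meet in three points, indexed by $m+n\bmod 3$, and cut $T$ into three squares. Let $T_0$ be a regular neighborhood of their union.

The **clause block** $K$ is $T_0\times[-1,1]$ with 2-handles attached along $\alpha_\pm\times\{\pm1\}$. Its sutures are $\partial T_0\times[-1,1]$, and $R_\pm(K)$ are pairs of pants.

This description gives a Morse function on $K$ with critical points $a$ and $b$, of indices one and two. Three gradient lines $e_1,e_2,e_3$ run from $a$ to $b$. Their union is a spine of the handlebody $K$. Reading the corners of the squares, the sutures are
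$$s_i=e_i\,e_{i+1}^{-1}\,e_i\,e_{i-1}^{-1},\qquad i\in\mathbb Z/3 .$$
These words are not proper powers, and their homology classes are pairwise independent. So they generate a malnormal family of subgroups. In particular the sutures bound no disk, and no two cobound an annulus. It follows that $K$ is taut.

Let $\Theta$ be a 3-CNF formula with connected incidence graph. For each variable $x$, take a solid torus $W_x$ with oriented core $w_x$ and $2k$ longitudinal sutures. Here $k\ge2$ is at least the number of occurrences of either literal of $x$. The sutures alternate in orientation.

For each clause take a copy of $K$. If its $i$th literal is $x$, glue $s_i$ to an unused suture of $W_x$ so that $s_i\simeq w_x^{-1}$. If the literal is $\neg x$, use a suture of the other orientation, so that $s_i\simeq w_x$.

Call the result $Q_\Theta$. It is taut, being glued from taut blocks along product annuli. By malnormality, each nontrivial element fixes a subtree of diameter at most two in the Bass–Serre tree. So $\pi_1Q_\Theta$ contains no $\mathbb Z^2$, and $Q_\Theta$ is admissible.

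**Theorem 6.1.** *The manifold $Q_\Theta$ admits a quasi-circular vector field if and only if $\Theta$ is satisfiable.*

### 6.2. An obstruction

The next lemma adapts the usual vanishing argument for Novikov homology. Completions with respect to quasimorphisms are studied by Heuer and Kielak [HK].

Fix $o\in\widetilde Q$ and put $h=q(o,\cdot)$. Let $\widehat C_*$ be the complex of possibly infinite mod $2$ cellular chains of $(\widetilde Q,\widetilde R_+)$ that have finitely many cells in each sublevel set of $h$. Deck transformations act on $\widehat C_*$. So do equivariant cellular maps and homotopies, since they are finite-to-one on cells and move them a bounded distance. Its homology is therefore independent of the cell structure.

**Lemma 6.2.** *If $q$ is positive for a vector field on $Q$, then $\widehat C_*$ is acyclic.*

*Proof.* Let $f$ be the time $t$ map, with trajectories stopped at $R_+$. It is homotopic to the identity relative to $R_+$. Each point either has a neighborhood mapped into $R_+$, or survives for time $t-1$ and so gains at least $\epsilon t-C$ in $h$.

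Take $t$ large, and then take a sufficiently fine triangulation. A cellular approximation of $f$ gives a relative chain map $f_*$ that raises $h$ by at least $1$. Then $1-f_*$ is null-homotopic, and it has the inverse $\sum_n f_*^n$ on $\widehat C_*$. ∎

*Proof of Theorem 6.1.* Suppose $q$ is positive for a field on $Q_\Theta$. We claim that each clause block has a suture with $\bar q(s_i)<0$.

Compute $\widehat C_*$ using handle structures on the blocks. Each lifted block contributes a direct summand, which is acyclic by Lemma 6.2. For a lift of $K$, the spine lifts to a trivalent tree. The 2-cells are the lifts of $a$, and the 1-cells are the lifts of $b$. The boundary of a 2-cell is the sum of its three neighbors.

So for each lift $v$ of $b$, there is a unique completed chain $\xi_v$ with $\partial\xi_v=v$. It contains some neighbor $\tilde a$ of $v$, say the one across $e_i$. The part of $\xi_v$ in the branch of the tree at $v$ containing $\tilde a$ also has boundary $v$. By uniqueness, $\xi_v$ lies in that branch. By equivariance, $i$ is the same for every $v$.

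Let $v'$ and $v''$ be the other neighbors of $\tilde a$. Uniqueness gives
$$\xi_v=\tilde a+\xi_{v'}+\xi_{v''},$$
and the three terms have disjoint supports. By induction, $\xi_v$ contains every lift of $a$ on the ray from $v$ reading
$$(e_i^{-1}e_{i+1}e_i^{-1}e_{i-1})^\infty .$$
Hence $h\to+\infty$ along this ray. The ray follows $s_i^{-1}$, so $\bar q(s_i)<0$, as claimed.

Declare $x$ to be true when $\bar q(w_x)>0$. The claim says that every clause has a true literal.

Conversely, suppose we have a satisfying assignment. On $W_x$, suspend a $k$-pronged saddle. Direct its core along $w_x$ if $x$ is true, and along $w_x^{-1}$ otherwise.

In each clause choose a true literal, say the $i$th. Cancel the zeros $a,b$ of the gradient field along $e_i$, as in the proof of [Mil, Theorem 5.4]. That is, fix a small neighborhood $U$ of $\overline{e_i}$, and alter the field in a much smaller one, $U'$, so that every trajectory leaves $U$.

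A trajectory that goes from $U'$ out of $U$ and back to $U'$ must follow some $e_j$ with $j\ne i$. This holds by compactness of broken gradient lines. Complete trajectories therefore follow the reduced words
$$\cdots e_{j_1}e_i^{-1}e_{j_2}e_i^{-1}\cdots,\qquad j_m\ne i,$$
at a definite rate. They are uniform quasigeodesics, and no two in the same lifted block are antiparallel. Among the $s_m^{\pm1}$, only $s_i^{-1}$ has this form.

Glue these fields along the sutures. The blocks are quasiconvex. So complete trajectories in different lifted blocks can share both endpoints only if these are the endpoints of a lifted core $w_x$. By our choices, all such trajectories run in the direction given by the truth value of $x$. Lemma 2.3 now shows that the field is quasi-circular. ∎

A triangulation of $Q_\Theta$ can be built in polynomial time. So it is NP-hard to decide whether an admissible sutured manifold contains a veering branched surface with a quasi-circular field.

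**Example 6.3.** For $\Theta=(x\vee x\vee x)\wedge(\neg x\vee\neg x\vee\neg x)$, attach two clause blocks to a solid torus with six sutures. No sutures remain, and $R_\pm$ are closed surfaces of genus two. This manifold is taut and atoroidal, but has no quasi-circular field. By Theorem 5.2, every taut hierarchy for it along incompressible surfaces violates NOOPO at some step.

## 7. Questions

### 7.1. Toral sutures

Do Theorems 5.1 and 5.2 hold when $Q$ has toral sutures? Our proof would need cusped versions of Lemma 2.3 and Theorem 3.1.

### 7.2. General veering branched surfaces

Can every veering branched surface without index zero tori in an admissible manifold be given a quasi-circular field? We have not proved this. In particular, we have not ruled out veering branched surfaces in Example 6.3 whose fields are not quasi-circular.

### 7.3. Noncompact leaves

Corollary 5.3 gives almost transversality to the first surface of the hierarchy. Is the flow almost transverse to the whole finite depth foliation?
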